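\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\age}{\operatorname{age}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Laur}{\KK(\!(\lambda^{-1})\!)}

\begin{document}
\title{Torus actions on monotone symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a torus acts on a closed monotone symplectic manifold with
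a moment map that separates the fixed points, then the sum of the Betti
numbers is bounded in terms of the dimension alone, and the moment polytope
is a projection of a lattice polytope of bounded size. The torus may be a
circle, and no restriction is placed on the weights or the stabilisers.

For actions with arbitrary fixed set we give an explicit box containing the
moment polytope, which depends only on the dimension and on the weights at
one vertex. Both results address questions of Konstantis, Sabatini and
Zoller.
\end{abstract}

\section{Introduction}\label{sect:intro}

Fano manifolds of a given dimension form a bounded family~\cite{KMM}.
Konstantis, Sabatini and Zoller~\cite{KSZ} have recently asked how much of
this survives in symplectic geometry in the presence of a torus action.

\begin{question}\label{qu:main}
Consider the monotone $T$-spaces of dimension $2n$ with isolated fixed
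points.
\begin{enumerate}
\item[(A)] Do they lie in finitely many complex cobordism classes? In
  particular, is the number of fixed points bounded?
\item[(B)] Do their moment polytopes fit, after a change of lattice basis,
  into a box of bounded size?
\end{enumerate}
\end{question}

A \emph{monotone $T$-space} is a closed connected symplectic manifold
$(M,\omega)$ with $[\omega]=c_1(M)$, together with an effective Hamiltonian
action of a nontrivial compact torus~$T$. We fix the sign and the additive
constant of the moment map $\mu$ so that its value at any fixed point is
the sum of the weights there. If the fixed points are isolated, their
number is the Chern number $c_n[M]=\chi(M)$, and is also the sum of the
Betti numbers.

As is pointed out in~\cite{KSZ}, restriction to a subtorus can make the
weights and the moment polytope arbitrarily large. In (B) one must
therefore either work up to projection or bound some of the weights. Our
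main result does the former.

\begin{theorem}\label{thm:main}
For all $n,m\ge1$ there is an integer $K=K_{n,m}$ with the following
property. Let $M$ be a monotone $T$-space of dimension $2n$ with at most
$m$ fixed points in each fibre of $\mu$, and let
$\alpha_1,\dots,\alpha_n$ be the weights over any vertex of $\mu(M)$. Then
for every fixed point $p$ there are integers $a_j$ with
\[
\mu(p)=a_1\alpha_1+\dots+a_n\alpha_n,\qquad |a_j|\le K.
\]
Hence $\mu(M)$ is a projection of a lattice polytope in $[-K,K]^n$, and
the sum of the Betti numbers of $M$ is at most $m(2K+1)^n$.
\end{theorem}

Thus, when $\mu$ is injective on the fixed set, both (B), up to projection,
and the second part of (A) have a positive answer in every dimension.
Taking $m=\chi(M)$ gives (B), up to projection, for all actions with a
given number of fixed points.

The proof concerns a circle in $T$. Each time the linearised action at the
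maximum comes back close to the identity, from the positive side, Floer
theory supplies an equivariant quantum cohomology class of small spectral
invariant. We show that these classes are invertible, as if they were the
Seidel elements of a larger torus. The estimate that does this is uniform
because it is made on the limit of a sequence of circles in $(\RR/\ZZ)^n$.

Our second result is explicit, and makes no assumption on the fixed set.
Let $(s_j)=(2,3,7,43,\dots)$ be the Sylvester sequence, given by $s_1=2$
and $s_{j+1}=s_1\cdots s_j+1$.

\begin{theorem}\label{thm:explicit}
The moment polytope $P$ of any monotone $T$-space of dimension $2n$
satisfies $-P\subseteq(s_{n+1}-2)P$. If $T$ has rank $r$ and the weights
over one vertex of $P$ lie in $[-\beta,\beta]^r$, then
$P\subseteq[-L,L]^r$ with $L=n(s_{n+1}-2)(r!\,\beta^r)^{r+1}$.
\end{theorem}

It follows that a family of monotone $T$-spaces of fixed dimension has
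bounded moment polytopes if and only if the weights over one vertex of each
are bounded (see Remark~\ref{rem:converse}). The manifolds themselves need
not be bounded here, because of the examples of Fine and Panov~\cite{FP}.

\medskip

The closest earlier results are those of~\cite{KSZ}, where (A) and (B) are
answered, with explicit bounds, for GKM$_3$ actions of fixed Euler
characteristic; for (B) the action is taken to be combinatorially maximal.
Other known cases concern GKM actions in dimension six~\cite{CK}, certain
actions in dimension eight~\cite{GLS}, and tall actions of complexity
one~\cite{CSS}. For toric manifolds, boundedness is a consequence of the
theorems of Hensley~\cite{He} and Lagarias and Ziegler~\cite{LZ}. The
constant $s_{n+1}-2$ is the one found by Averkov, Kr\"umpelmann and
Nill~\cite{AKN} for lattice polytopes with a single interior lattice point.

Several of our tools come from elsewhere. Floer-theoretic filtrations
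attached to circle actions are studied by Ritter and
\v Zivanovi\'c~\cite{RZ}, and the Seidel elements of such actions by McDuff
and Tolman~\cite{MT}. Recurrence of the linearised flow at one fixed point
is used to detect quantum products by \c Cineli, Ginzburg and
G\"urel~\cite{CGG}. Obtaining finiteness from limits of closed subgroups of
a torus is the method of Lawrence~\cite{La} and Borisov~\cite{Bo}.

We do not settle the first part of (A): in particular we prove no bound for
$c_1^n[M]$. We do not know whether $K_{n,m}$ can be taken independent
of~$m$, and our proof gives no value for it.

\section{Ages and norms}\label{sect:norms}

Both theorems will be reduced to the case $T=\RR/\ZZ$, which we consider in
this section. We then write $H$ for $\mu$. If $F$ is a component of the
fixed set, with nonzero weights $w_j\in\ZZ$, our conventions say that
\begin{equation}\label{eq:local}
H(F)=\sum_j w_j,\qquad H=H(F)-\pi\sum_j w_j|z_j|^2
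\end{equation}
in suitable normal coordinates $z_j$ near $F$. The first equation can be
arranged for all $F$ at once, since the equivariant symplectic class and
the equivariant first Chern class differ by a constant.

Recall that $H$ is a perfect Morse--Bott function with even indices, that
exactly one fixed component is a local maximum, and that
$H^*_{S^1}(M;\QQ)$ is a free module over $H^*(BS^1;\QQ)$:
see~\cite{At,Ki}. We write $\{x\}$ for the fractional part of $x$ and
$\|x\|$ for its distance from $\ZZ$.

\begin{definition}\label{def:age}
The \emph{age} of $F$ at time $t\in\RR$ is $\age_F(t)=\sum_j\{w_jt\}$. We
call $t$ \emph{regular} if $wt\notin\ZZ$ for every nonzero weight $w$ at
every fixed component.
\end{definition}

By~\eqref{eq:local} we have $\age_F(t)\equiv tH(F)$ modulo $\ZZ$.

We take quantum cohomology with coefficients in $\QQ[q,q^{-1}]$, where $q$
has degree $2$ and symplectic area $1$, and let $R=R(M)$ be its part of
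degree zero. This is a commutative algebra, whose elements are the sums
$a=\sum_i q^{-i}a_i$ with $a_i\in H^{2i}(M;\QQ)$. We put
$\deg a=\max\{i\mid a_i\ne0\}$. As $M$ is monotone, the graded ring
associated with this filtration is the even cohomology ring of $M$.

Let $c(a,G)$ be the spectral invariant of $a$ for the Hamiltonian $G$, the
action of a capped orbit being $\int G-\int\omega$. Thus multiplication by
$q$ lowers the action by $1$. We set
\[
\nu_t(a)=c(a,tH),\qquad \nu_t(0)=-\infty.
\]
The basic properties of spectral invariants
(\cite{Oh}, \cite[Section~12.4]{MS}) then take the following form.

\begin{lemma}\label{lem:axioms}
For $a,b\in R$ and $s,t\in\RR$:
\begin{enumerate}
\item[(a)] $\nu_0(a)=\deg a$, and
  $\nu_t(a+b)\le\max\{\nu_t(a),\nu_t(b)\}$.
\item[(b)] $\nu_{s+t}(ab)\le\nu_s(a)+\nu_t(b)$.
\item[(c)] $\nu_t(a)\le\nu_s(a)+\max_M\,(t-s)H$.
\end{enumerate}
\end{lemma}

In particular $\nu_t(a)$ is continuous in $t$ for $a\neq0$. Let $\gr_t^dR$
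be the quotient of $\{\nu_t\le d\}$ by $\{\nu_t<d\}$. These spaces are given
by a standard Morse--Bott computation.

\begin{lemma}\label{lem:graded}
If $t$ is regular then
\[
\gr^d_tR\cong\bigoplus_{F}H^{2(d-\age_F(t))}(F;\QQ),
\]
the sum being over the fixed components with $d-\age_F(t)\in\ZZ$. For
$b\in H^2(M;\QQ)$, the map $\gr_t^dR\to\gr_t^{d+1}R$ induced by
multiplication by $q^{-1}b$ is the cup product with $b|_F$ on each summand.
\end{lemma}

\begin{proof}
If the circle acted nontrivially on a component of the fixed set of
$t\in\RR/\ZZ$, that component would contain a fixed point of the circle
with a nonzero weight $w$ such that $wt\in\ZZ$. So the $1$-periodic orbits
of $tH$ are the constant orbits in the components $F$, and these are
Morse--Bott nondegenerate.

The local Floer homology of $F$, with its trivial capping, is
$H^*(F;\QQ)$ (see~\cite{Po}, and~\cite{RZ} for circle actions). The
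coefficients are untwisted because the linearised flow is complex linear.
By~\eqref{eq:local}, a class in $H^k(F)$ has cohomological degree
$k-2\sum_j\lfloor w_jt\rfloor$, and its action is $tH(F)$. It can be
brought into degree zero by a power of $q$ exactly when $k=2i$ is even, and
the action then becomes
\[
tH(F)+i-\sum_j\lfloor w_jt\rfloor=i+\age_F(t).
\]
So the right-hand side in the statement is the Floer homology, in degree
zero, of a narrow action window around $d$. Now $\gr_t^dR$ is a subquotient
of that homology. Summed over $d$, the two have the same dimension, because
$H$ is perfect. Hence they are equal for each $d$.

Multiplication by $b$ is computed by counting Floer cylinders that meet a
cycle dual to $b$. In a narrow window only cylinders of small energy
contribute. These stay near a single $F$, where they compute the cup
product with $b|_F$.
\end{proof}

The proof also shows that if a Floer cycle of degree zero and action at
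most $d$ is nonzero in the homology of the window around $d$, then its
class $a$ has $\nu_t(a)=d$.

\begin{corollary}\label{coro:seidel}
There is a unit $S\in R$ such that $\nu_{t+1}(Sa)=\nu_t(a)$ for all $a$
and $t$.
\end{corollary}

\begin{proof}
The loop generated by $H$ identifies the filtered Floer complexes of $tH$
and $(t+1)H$, up to a shift of action independent of $t$, and acts on
quantum cohomology as multiplication by a unit of even degree
(\cite{Se}, \cite[Section~12.5]{MS}). After multiplying this unit by a
power of $q$ we have the formula up to an additive constant. The constant
is zero, since by Lemma~\ref{lem:graded} the functions $\nu_t$ and
$\nu_{t+1}$ take the same finite set of values when $t$ is regular.
\end{proof}

\section{Isolated fixed points}\label{sect:isolated}

Here we prove Theorem~\ref{thm:main}. In the first two subsections $M$ is a
monotone $S^1$-space with finite fixed set $X$. We denote the maximum of
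$H$ by $p_0$, and abbreviate $\age_{p_0}(t)$ to $\age(t)$.

\subsection{The equivariant algebra}\label{subsect:algebra}

Everything that we need from symplectic topology is contained in the next
statement. The algebra $A$ plays the part of equivariant quantum
cohomology. We construct it from finite-dimensional Borel spaces, so that
only the results of Section~\ref{sect:norms} are required.

\begin{proposition}\label{prop:algebra}
There are a field $\KK$, a commutative $\KK[\lambda]$-algebra $A$ that is
free of rank $|X|$, and an isomorphism of $\Laur$-algebras
\[
A\otimes_{\KK[\lambda]}\Laur\cong\prod_{p\in X}\Laur,
\]
with the following properties. Write $\delta_p(a)\in\ZZ\cup\{-\infty\}$ for
the degree in $\lambda$ of the component of $a$ at $p$.
\begin{enumerate}
\item[(a)] If $a\in A$ and $\delta_p(a)\le0$ for all $p$, then $a\in\KK$.
\item[(b)] There is a unit $S\in A$ with $\delta_p(S)=-H(p)$ for all $p$.
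\item[(c)] For each irrational $t$ there is $u_t\in A$ with
  $\delta_p(u_t)\le\age(t)-tH(p)$ for all $p$, and with equality for
  $p=p_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N\ge\max|H|$, let $E_N$ be the symplectic quotient of
$M\times\CC^{N+1}$ by the diagonal circle, at the zero level of
$H+N+1-\pi|z|^2$. For this moment map the equivariant symplectic class is
the equivariant first Chern class, so $E_N$ is monotone. It is
diffeomorphic to the Borel space $M\times_{S^1}S^{2N+1}$. The action on the
first factor makes it a monotone $S^1$-space with Hamiltonian $H$. Its
fixed components are the $\{p\}\times\CC\PP^N$, and their nonzero weights
are the weights of $M$ at $p$.

Fix a non-principal ultrafilter on the set of these $N$, and let $\KK$ be
the corresponding ultrapower of $\QQ$. Inside the ultraproduct of the rings
$R(E_N)$, let $A$ be the $\KK$-algebra of elements $a=(a_N)$ with
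$\deg a_N$ bounded. Let $\lambda\in A$ be $q^{-1}$ times the hyperplane
class of $\CC\PP^N$. Since $|\nu_t-\nu_0|\le|t|\max|H|$ for every $N$, we
may define $\nu_t(a)$ as the limit of $\nu_t(a_N)$ along the ultrafilter,
and Lemma~\ref{lem:axioms} holds for $A$. So does
Corollary~\ref{coro:seidel}, because in $R(E_N)$ we have
$\deg S^{\pm1}=\nu_{\mp1}(1)\le\max|H|$.

As $H^{2i}(E_N)=H^{2i}_{S^1}(M)$ for $i\le N$, the graded ring $\gr_0A$ is
$H^*_{S^1}(M;\QQ)\otimes\KK$. Lifting a homogeneous basis shows that $A$ is
free of rank $k=|X|$ over $\KK[\lambda]$.

For regular $t$, the values of $\nu_t$ on $R(E_N)$ lie in a discrete set
that does not depend on $N$, so $\gr_t^dA$ is the ultraproduct of the
spaces $\gr_t^dR(E_N)$. By Lemma~\ref{lem:graded},
\begin{equation}\label{eq:dim}
\dim_\KK\gr_t^dA=\#\{p\in X\mid d-\age_p(t)\in\ZZ_{\ge0}\},
\end{equation}
and multiplication by $\lambda$ is injective on $\gr_t^dA$. Therefore
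$\nu_t(\lambda a)=\nu_t(a)+1$, for regular $t$ and hence by continuity for
all $t$. It follows that the $\nu_t$ extend to $A[\lambda^{-1}]$, and then
to its completion $\hat A=A\otimes_{\KK[\lambda]}\Laur$, still satisfying
the relations of Lemma~\ref{lem:axioms} and Corollary~\ref{coro:seidel}.

The subring $\{\nu_0\le0\}$ of $\hat A$ is a free
$\KK[\![\lambda^{-1}]\!]$-module of rank $k$. Its reduction modulo
$\lambda^{-1}$ is the degree zero part of $(\gr_0A)[\lambda^{-1}]$, which
is $\KK^k$ by the localisation theorem~\cite{AB}. By Hensel's lemma there
are orthogonal idempotents $e_1,\dots,e_k$ with $\nu_0(e_i)=0$ and
$\hat A=\bigoplus_i\Laur e_i$.

Put $f_i(t)=\nu_t(e_i)$. Lemma~\ref{lem:axioms}(b) gives
$\nu_t(e_ia)\le\nu_t(a)$. Applied to a nonzero $x\in\Laur$ and to its
inverse, it also gives $\nu_t(xa)=\deg x+\nu_t(a)$. Hence
\[
\nu_t\Big(\sum_i x_ie_i\Big)=\max_i\big(\deg x_i+f_i(t)\big).
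\]
Comparing with~\eqref{eq:dim} for large $d$, we see that for regular $t$
the multisets $(f_i(t))_i$ and $(tH(p))_p$ agree modulo $\ZZ$. The $f_i$
are continuous and vanish at $0$, so $\sum_if_i(t)=t\sum_pH(p)$. On the
other hand $f_i(s+t)\le f_i(s)+f_i(t)$, since $e_i^2=e_i$. As the sum of
the $f_i$ is additive, each of them is additive, and so linear. Taking $t$
small shows that their slopes are the numbers $H(p)$. We may therefore
index the idempotents by $X$ in such a way that
\begin{equation}\label{eq:max}
\nu_t(a)=\max_{p\in X}\big(\delta_p(a)+tH(p)\big).
\end{equation}

Part~(a) is now the case $t=0$ of~\eqref{eq:max}, and part~(b) follows from
$\nu_{1}(Se_p)=\nu_0(e_p)$. An irrational $t$ is regular, so
by~\eqref{eq:dim} there is $u_t\in A$ with $\nu_t(u_t)=\age(t)$. This gives
the inequalities in~(c), with equality for some $p$. For that $p$ we have
$tH(p)\equiv tH(p_0)$ modulo $\ZZ$, so $H(p)=H(p_0)$ and $p=p_0$.
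\end{proof}

\subsection{Blocks}\label{subsect:blocks}

The ring $A$ embeds in a product of fields, so it is reduced, and
$A\otimes_{\KK[\lambda]}\KK(\lambda)$ is a product of fields. After
extending scalars to $\Laur$, each of these becomes the product of the
factors indexed by some subset $B\subseteq X$.

\begin{definition}\label{def:block}
These subsets, which partition $X$, are the \emph{blocks}. We write $A_B$
for the image of $A$ in the field belonging to $B$, and $\mathfrak p_B$ for
the kernel of $A\to A_B$. Two blocks \emph{meet} if
$\mathfrak p_B+\mathfrak p_{B'}\ne A$.
\end{definition}

In other words, $X$ is the set of points at infinity of the curve
$\operatorname{Spec}A$, and the blocks correspond to its irreducible
components.

\begin{lemma}\label{lem:blocks}
Let $B$ be a block and $a\in A$.
\begin{enumerate}
\item[(a)] If $a$ is nonzero in $A_B$ then $\sum_{p\in B}\delta_p(a)$ is a
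  non-negative integer, which is zero if and only if $a$ is a unit in
  $A_B$.
\item[(b)] $\sum_{p\in B}H(p)=0$.
\item[(c)] If $a$ is a unit in $A_B$ and $B'$ meets $B$, then $a$ is
  nonzero in $A_{B'}$.
\item[(d)] Any two blocks are joined by a chain of blocks, each of which
  meets the next.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain $A_B$ is finite and torsion-free over $\KK[\lambda]$, hence free.
If $a$ is nonzero in $A_B$, the determinant of multiplication by $a$ is a
nonzero polynomial in $\lambda$, and it is constant exactly when $a$ is a
unit. This determinant is the product of the components of $a$ at the
points of $B$. That proves~(a), and (b) is the case $a=S$.

If $a$ is a unit modulo $\mathfrak p_B$ and lies in $\mathfrak p_{B'}$,
then $\mathfrak p_B+\mathfrak p_{B'}=A$, which proves~(c). If (d) failed,
the Chinese remainder theorem would give an idempotent $e\in A$ other than
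$0$ and $1$. But the components of $e$ are all $0$ or $1$, so $e\in\KK$ by
Proposition~\ref{prop:algebra}(a), a contradiction.
\end{proof}

We can now transfer recurrence from the weights at $p_0$ to the critical
values, on average over a block.

\begin{lemma}\label{lem:average}
Let $t$ be irrational, and suppose that $u_t$ is nonzero in $A_B$. Then
\[
\sum_{p\in B}\|tH(p)\|\le2\,|B|\age(t).
\]
If moreover $|B|\age(t)<1$, then $u_t$ is a unit in $A_B$.
\end{lemma}

\begin{proof}
The numbers $y_p=\age(t)-tH(p)-\delta_p(u_t)$ are non-negative, and by
Lemma~\ref{lem:blocks}(b)
\[
\sum_{p\in B}y_p+\sum_{p\in B}\delta_p(u_t)=|B|\age(t).
\]
Both sums on the left are non-negative, so both are at most $|B|\age(t)$.
The first claim follows because $\|tH(p)\|\le\age(t)+y_p$, and the second
follows from Lemma~\ref{lem:blocks}(a).
\end{proof}

\subsection{Limits of circles}\label{subsect:limits}

The next result involves no geometry. What matters in it is that $K(D)$
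does not depend on~$\eps$.

\begin{proposition}\label{prop:limit}
Every sequence of vectors $w^{(i)}\in\ZZ_{>0}^n$ has a subsequence for
which the following holds. For $\eps\in(0,1)$ and $i$ large in terms of
$\eps$, there is an absolutely continuous probability measure
$\sigma_{i,\eps}$ on
\[
\Big\{t\in\RR/\ZZ\ \Big|\ \sum_j\{w_j^{(i)}t\}<\eps\Big\}.
\]
For each $D\ge1$ there are an integer $K(D)$ and $\eps(D)\in(0,1)$ such
that, if $\eps<\eps(D)$ and $i$ is large in terms of $D$ and $\eps$, then
every integer $c$ with
\begin{equation}\label{eq:small}
\int\|ct\|\,d\sigma_{i,\eps}(t)\le D\eps
\end{equation}
is of the form $\sum_ja_jw_j^{(i)}$, with integers $|a_j|\le K(D)$.
\end{proposition}

\begin{proof}
Let $\gamma_i\colon\RR/\ZZ\to(\RR/\ZZ)^n$ be given by
$\gamma_i(t)=tw^{(i)}$. Choose a subtorus $G$ of least dimension that
contains the image of $\gamma_i$ for infinitely many $i$, and keep only
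those $i$. Let $\mathfrak g\subseteq\RR^n$ be its Lie algebra and
$\Lambda\subset\mathfrak g^*$ its character lattice, and write
$\chi_i=\langle\chi,w^{(i)}\rangle\in\ZZ$ for $\chi\in\Lambda$. By the
minimality of $G$, if $\chi\ne0$ then $\chi_i=0$ for only finitely many
$i$. So, by Weyl's criterion, the $\gamma_i$ equidistribute in $G$.

The open set
\[
U=\Big\{x\in\mathfrak g\ \Big|\ x_j>0\text{ for all }j,\ \sum_jx_j<1\Big\}
\]
embeds in $G$. It is not empty, since it contains small positive multiples
of $w^{(i)}$. Give $\mathfrak g$ the Lebesgue measure that corresponds to
the Haar probability measure on $G$, and fix a smooth function $\psi\ge0$
of integral $1$ with compact support in $U$. We regard
$\psi_\eps(x)=\eps^{-\dim G}\psi(x/\eps)$ as a smooth function on $G$. The
measure $\psi_\eps(\gamma_i(t))\,dt$ is carried by the set in the
statement, and its mass tends to $1$ as $i\to\infty$. We obtain
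$\sigma_{i,\eps}$ by normalising it.

Fix a norm on $\mathfrak g^*$, and for $y\in\mathfrak g^*$ put
\[
I(y)=\int_{\mathfrak g}\|\langle y,x\rangle\|\,\psi(x)\,dx.
\]
This function is continuous, is positive for $y\ne0$, and agrees near $0$
with the norm $\int|\langle y,x\rangle|\psi(x)\,dx$. From
\begin{equation}\label{eq:cos}
2\pi\|\theta\|\ge1-\cos2\pi\theta
\end{equation}
and the Riemann--Lebesgue lemma we get
$\liminf_{y\to\infty}I(y)\ge1/2\pi$. So there is $\kappa\in(0,1/2\pi)$ with
$I(y)\ge\kappa\min\{|y|,1\}$ for all $y$. Set
\[
\eps(D)=\kappa/D,\qquad
\Lambda_D=\{\chi\in\Lambda\mid|\chi|\le D/\kappa\}.
\]
The set $\Lambda_D$ is finite and characters of $G$ extend to
$(\RR/\ZZ)^n$. Hence we can choose $K(D)$ so that every element of
$\Lambda_D$ is the restriction of some $\sum_ja_jx_j$ with integers
$|a_j|\le K(D)$.

Fix $\eps<\eps(D)$. Suppose that for infinitely many $i$ there is an
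integer $c_i$ that satisfies~\eqref{eq:small} but is not equal to $\chi_i$
for any $\chi\in\Lambda_D$. There are two possibilities.
\begin{itemize}
\item Some $\chi\in\Lambda$ has $\chi_i=c_i$ for infinitely many of these
  $i$. Then equidistribution turns~\eqref{eq:small} into
  $I(\eps\chi)\le D\eps<\kappa$. Hence $\kappa\eps|\chi|\le D\eps$, so
  $\chi\in\Lambda_D$, a contradiction.
\item Each $\chi\in\Lambda$ has $\chi_i=c_i$ for only finitely many $i$.
  The $c_i$-th Fourier coefficient of $\psi_\eps\circ\gamma_i$ is the sum
  of the Fourier coefficients of $\psi_\eps$ at the $\chi$ with
  $\chi_i=c_i$. It tends to $0$, because the Fourier series of $\psi_\eps$
  converges absolutely. By~\eqref{eq:cos}, the left-hand side
  of~\eqref{eq:small} has lower limit at least $1/2\pi>D\eps$, again a
  contradiction.\qedhere
\end{itemize}
\end{proof}

\subsection{The bound on critical values}\label{subsect:proof}

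It remains to combine Lemma~\ref{lem:average} with
Proposition~\ref{prop:limit}, passing from one block to the next.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $T=S^1$]
Suppose that no $K$ works. Then for each $i$ there is a monotone
$S^1$-space $M_i$ of dimension $2n$, with at most $m$ fixed points on each
level, having a critical value that is not a combination of the weights
$w^{(i)}_j$ at an extremum with integer coefficients in $[-i,i]$. Reversing
the action if necessary, we may assume that the extremum is the maximum, so
that $w^{(i)}\in\ZZ_{>0}^n$. Pass to the subsequence given by
Proposition~\ref{prop:limit}, and put
\[
b=2m\big(2K(4)+1\big)^n.
\]
Fix $\eps<\min\{\eps(4),\eps(2b),1/b\}$. Then fix $i\ge K(2b)$ so large
that the proposition applies with this $\eps$ for both $D=4$ and $D=2b$. We
work on $M=M_i$ and write
\[
J(p)=\int\|tH(p)\|\,d\sigma_{i,\eps}(t).
\]

Call a block $B$ \emph{visible} if $u_t$ is nonzero in $A_B$ for every
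irrational $t$ with $\age(t)<\eps$. The block containing $p_0$ is visible,
by Proposition~\ref{prop:algebra}(c). If $B$ is visible, then integrating
the inequality of Lemma~\ref{lem:average} gives
\begin{equation}\label{eq:blocksum}
\sum_{p\in B}J(p)\le2\,|B|\,\eps.
\end{equation}
So at least half of the points of $B$ have $J(p)\le4\eps$. On these points
$H$ takes at most $(2K(4)+1)^n$ values, by Proposition~\ref{prop:limit},
and it takes each value at most $m$ times. Hence $|B|\le b$.

Since $b\eps<1$, Lemma~\ref{lem:average} now shows that $u_t$ is a unit in
$A_B$ whenever $\age(t)<\eps$. By Lemma~\ref{lem:blocks}(c) every block
that meets $B$ is visible, and by Lemma~\ref{lem:blocks}(d) all blocks are
visible.

Thus every block satisfies~\eqref{eq:blocksum} and has at most $b$
elements, so $J(p)\le2b\eps$ for every $p\in X$. By
Proposition~\ref{prop:limit}, every critical value is a combination of the
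$w_j^{(i)}$ with integer coefficients of size at most $K(2b)\le i$. This
contradicts the choice of $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the constant for circles. Consider the finite set consisting of
all weights at all fixed points, all differences $\mu(p)-\mu(p')$, and all
vectors $\mu(p)-\sum_ja_j\alpha_j$ with integers $|a_j|\le K$. The cone of
those $\xi$ in the Lie algebra of $T$ with $\langle\alpha_j,\xi\rangle>0$
for all $j$ is open and nonempty. So it contains a primitive lattice vector
$\xi$ that annihilates no nonzero element of our finite set.

The circle generated by $\xi$ has the same fixed points as $T$, with at
most $m$ on each level, and its weights at the maximum are the
$\langle\alpha_j,\xi\rangle$. Hence for each $p$ there are integers
$|a_j|\le K$ with $\langle\mu(p)-\sum_ja_j\alpha_j,\xi\rangle=0$. By the
choice of $\xi$ this means that $\mu(p)=\sum_ja_j\alpha_j$. The remaining
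assertions follow, since $\mu(M)$ is the convex hull of the $\mu(p)$.
\end{proof}

\section{Explicit bounds}\label{sect:explicit}

We now allow fixed components of any dimension. In the first two
subsections $M$ is a monotone $S^1$-space. We write $F_0$ for the component
on which $H$ is maximal and $w_1\ge\dots\ge w_l>0$ for its nonzero weights,
so that $l\le n$, and we put
\[
h_+=\max H=\sum_jw_j,\qquad h_-=-\min H>0.
\]

\subsection{Ages at the maximum}\label{subsect:maximum}

The unit of $R$ is carried by the maximum until the linearised flow there
first closes up in some direction, whatever happens elsewhere in $M$. The
argument is that of Kerman and Lalonde~\cite{KL}.

\begin{lemma}\label{lem:unit}
For $0\le t\le1/w_1$ we have $\nu_t(1)=th_+$.
\end{lemma}

\begin{proof}
By continuity we may assume that $t$ is regular and $0<t<1/w_1$. Take
$s\in(0,t)$ very small. Every component other than $F_0$ has a negative
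weight, so in Lemma~\ref{lem:graded} at time $s$ the only nonzero summand
with $d<1/2$ is $H^0(F_0)$, at $d=sh_+$. Since $\nu_s(1)\le sh_+$, the unit
maps to a generator of this summand.

Put $G=H-h_+\le0$ and consider the decreasing homotopy $\tau G$, for $\tau$
from $s$ to $t$. Its continuation map preserves the unit and does not
increase action. Throughout the homotopy $F_0$ has action $0$, and it is a
Morse--Bott nondegenerate family of orbits because $0<\tau w_j<1$. In a
narrow window around $0$ only continuation solutions of small energy
contribute, and those that start near $F_0$ stay near it. So on the summand
of $F_0$ the induced map is the continuation map of local Floer homology,
which is an isomorphism (see~\cite{Po} and~\cite[Section~3]{Gi}).

The unit is therefore represented, for $tG$, by a cycle of action at most
$0$ that is nonzero in the window around $0$. By the observation following
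Lemma~\ref{lem:graded} we have $c(1,tG)=0$, that is, $\nu_t(1)=th_+$.
\end{proof}

\begin{proposition}\label{prop:age}
For all $t\ge1/w_1$ we have $\age_{F_0}(t)+th_-\ge1$.
\end{proposition}

\begin{proof}
The left-hand side is continuous from the right, so we may assume that $t$
is regular. Suppose that the inequality fails. By Lemma~\ref{lem:graded}
there is $u\in R$ with $\nu_t(u)=\age_{F_0}(t)$, and by
Lemma~\ref{lem:axioms}
\[
\deg u=\nu_0(u)\le\nu_t(u)+th_-<1.
\]
So $u$ is a nonzero scalar, and $\nu_t(1)=\age_{F_0}(t)$. With $s=1/w_1$,
Lemma~\ref{lem:unit} now gives the contradiction
\[
1\le sh_+=\nu_s(1)\le\nu_t(1)+(t-s)h_-<1.\qedhere
\]
\end{proof}

\subsection{The Sylvester bound}\label{subsect:sylvester}

Put $x_j=w_j/(h_++h_-)$, so that $x_1\ge\dots\ge x_l>0$ and
$\sum_jx_j<1$. From here on the reasoning is the one used for lattice
simplices: the next two proofs follow Averkov~\cite{Av} and
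Soundararajan~\cite{So} respectively.

\begin{lemma}\label{lem:productsum}
For $1\le k\le l$ we have $x_1\cdots x_k\le1-(x_1+\dots+x_k)$.
\end{lemma}

\begin{proof}
For $z\in\RR^k$ write $\Sigma z=z_1+\dots+z_k$. The $k$ linear forms
$z_j-x_j\Sigma z$ have determinant $1-(x_1+\dots+x_k)>0$. If the inequality
fails, Minkowski's theorem gives a nonzero $z\in\ZZ^k$ with
\[
|z_j-x_j\Sigma z|<x_j\qquad(1\le j\le k).
\]
If $\Sigma z=0$ this forces $z=0$, so after changing sign we have
$\Sigma z\ge1$, and then $0<z_j<x_j(1+\Sigma z)$ for all $j\le k$. Take
$t=\max_jz_j/w_j$. Then $t\ge1/w_1$, and $(h_++h_-)t<1+\Sigma z$, while
$\lfloor w_jt\rfloor\ge z_j$ for $j\le k$. Therefore
\[
\age_{F_0}(t)+th_-=(h_++h_-)t-\sum_{j=1}^l\lfloor w_jt\rfloor<1,
\]
contrary to Proposition~\ref{prop:age}.
\end{proof}

\begin{proposition}\label{prop:ratio}
If the maximum of $H$ has codimension $2l$, then
$h_+\le(s_{l+1}-2)h_-$.
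\end{proposition}

\begin{proof}
The numbers $y_j=1/s_j$ satisfy
\[
y_1\cdots y_k=1-(y_1+\dots+y_k)=1/(s_{k+1}-1).
\]
We claim that $x_1+\dots+x_k\le y_1+\dots+y_k$ for all $k\le l$. For $k=l$
this says that $h_-/(h_++h_-)\ge1/(s_{l+1}-1)$, which is the statement.

Suppose that the claim first fails at $k$. Then
$x_1\cdots x_k<y_1\cdots y_k$, by Lemma~\ref{lem:productsum}. Let $g\le k$
be the largest index with $x_g\cdots x_k<y_g\cdots y_k$. By the maximality
of $g$ we have $x_g\cdots x_j<y_g\cdots y_j$ for every $j$ with
$g\le j\le k$. As the $x_j$ are non-increasing, summation by parts gives
\[
\sum_{j=g}^k(y_j-x_j)\ge\sum_{j=g}^kx_j\log\frac{y_j}{x_j}\ge0.
\]
Adding this to the claim for $g-1$ gives the claim for $k$, a
contradiction.
\end{proof}

\subsection{The box}\label{subsect:box}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put $C=s_{n+1}-2$. Applying Proposition~\ref{prop:ratio} to each circle in
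$T$, with both of its orientations, gives
\[
\max_{x\in P}\langle-x,\xi\rangle\le C\max_{x\in P}\langle x,\xi\rangle
\]
for all rational $\xi$, and hence for all $\xi$. That is, $-P\subseteq CP$.

Let $v$ be the given vertex, let $\alpha_j$ be the weights over it, and put
$D=r!\,\beta^r$. The functionals $\xi$ that are maximal on $P$ at $v$ form
the $r$-dimensional cone given by $\langle\alpha_j,\xi\rangle\ge0$ for all
$j$. This cone contains no line, because the action is effective. Each of
its extremal rays is cut out by $r-1$ of the $\alpha_j$, so it contains an
integer vector $\xi$ whose entries are, up to sign, the maximal minors of
those weights. These entries have size at most $D$, and
$0\le\langle\alpha_j,\xi\rangle\le D$ for every $j$. Since
$v=\sum_j\alpha_j$, every $x\in P$ satisfies
\[
-CnD\le\langle x,\xi\rangle\le nD.
\]
Choosing $r$ independent vectors $\xi$ of this kind and using Cramer's
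rule, we find that each coordinate of $x$ has size at most
$r!\,D^{r-1}\cdot CnD\le CnD^{r+1}$.
\end{proof}

\begin{remark}\label{rem:converse}
Conversely, a bound on $P$ bounds all the weights. If $\alpha$ is a nonzero
weight at a fixed point $p$, then $T$ acts nontrivially on the component
through $p$ of the fixed set of $\ker\alpha\subset T$. That component
contains a $T$-fixed point $p'$ with $\mu(p')\ne\mu(p)$. The characters
$\mu(p)$ and $\mu(p')$ of $\det TM$ agree on $\ker\alpha$, so their
difference is a nonzero integer multiple of $\alpha$, and therefore
$\alpha\in P-P$. In particular, in each dimension the weights over a single
vertex leave only finitely many possibilities for the isotropy
representation at any other fixed point.
\end{remark}

\end{document}
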